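\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal Berry--Esseen bounds for polynomials of sample means and for the multivariate delta method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the error in the central limit theorem for polynomials of a sample mean, simultaneously in the sample size $n$, the dimension $d$ and the degree $t\geq3$. Under a fourth moment condition, the worst-case Kolmogorov distance is, up to absolute constants,
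\[\min\Big\{1,\frac{d+t\sqrt d}{\sqrt n}\Big\}.\]
Thus the degree costs nothing until it reaches $\sqrt d$, and the approximation holds uniformly if and only if $d^2+t^2d=o(n)$. The upper bound allows non-identically distributed summands and holds for all semialgebraic sets of total degree $t$. We deduce Kolmogorov bounds for the multivariate delta method of every order, with optimal rates in $n$. The proof rests on a multivariate continuity correction: a Rademacher sum in $\R^d$ becomes close to Gaussian in total variation once $d$ suitably chosen signs are replaced by uniform variables.
\end{abstract}

\noindent{\bf AMS 2020 Subject Classification:} Primary 60F05; 62E17

\section{Introduction}

\subsection{Error bounds in the delta method and discussion of main results}

Consider independent centred random vectors $X_1,\ldots,X_n$ in $\R^d$ with sample mean $\overline X$, normalised so that $W=\sqrt n\,\overline X$ has identity covariance, and let $Z\sim\mathrm N_d(0,I)$. Suppose that the first non-vanishing derivative of $f:\R^d\to\R^m$ at the origin has order $t$. The delta method then approximates the statistic $T_{t,n}$ by the Gaussian polynomial $Y_t$, where
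\begin{equation}\label{TY}
T_{t,n}=n^{t/2}\big(f(\overline X)-f(0)\big),\qquad Y_t=\frac1{t!}D^tf(0)[Z,\ldots,Z].
\end{equation}
To base a test or a confidence set on this approximation, one needs its error in the Kolmogorov distance. One also needs to know how large $d$ and $t$ may be.

For normal limits, $t=1$, bounds of order $n^{-1/2}$ are due to Pinelis and Molzon \cite{pm}; see also \cite{cyz,sz}. Gaunt and Sutcliffe \cite{gs} treated every $t$ by Stein's method. Their general bound has order $n^{-1/2}$ for smooth test functions and requires $n\gg d^{6t}$. It yields Kolmogorov bounds of order $n^{-1/(2t+2)}$ when $d=m=1$ and $n^{-1/8}$ when $t=1$, and they obtain no Kolmogorov bound when both $d$ and $t$ exceed one. Huang, Austern and Orbanz \cite{hao} derived a high-dimensional delta method from the invariance principle of \cite{moo}. Their Kolmogorov bounds can apply in very large dimensions, but have typical order $tn^{-1/(6t+2)}$, and so need $t\log t=o(\log n)$. They show that this is nearly optimal for general polynomials of the individual observations.

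The basic quantity in the problem is
\[\Delta_t=\sup_{\deg p\leq t}\ \sup_{z\in\R}\big|\Pp(p(W)\leq z)-\Pp(p(Z)\leq z)\big|.\]
For fixed $d$ and $t$, the order $n^{-1/2}$ follows from Sweeting's theorem \cite{sw} and Wongkew's bound on tubes around algebraic sets \cite{wo}, with a constant that depends on both; this is carried out for quadrics in \cite{ustat}. The dependence on $d$ is understood for convex sets. After work of Bentkus \cite{be}, Fang and Koike \cite{fk} and Ling \cite{li}, Zhilova \cite{zh1} recently obtained the optimal rate $d/\sqrt n$ under four moments, and she has also given sharp bounds for ellipsoids \cite{zh2}. Those results rely on convexity, which the sublevel sets of polynomials generally lack.

In this paper we find the worst-case order of $\Delta_t$ in all of its parameters. Under a fourth moment condition we prove that
\begin{equation}\label{intro}
\Delta_t\leq C\,\frac{d+t\sqrt d}{\sqrt n},
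\end{equation}
and that for all $n$, $d$ and $t\geq3$ there is a matching lower bound (Theorems \ref{main} and \ref{exact}). There is no logarithmic factor and no condition on the coefficients of the polynomial. All polynomials of degree up to $\sqrt d$ are therefore approximated at the same rate as convex sets, and degrees up to $o(\sqrt{n/d})$ are permitted.

For smooth $f$ with a non-zero derivative of order $t$, we deduce that $f(\overline X)$ is within $O(d/\sqrt n)$ of $f(Z/\sqrt n)$ in Kolmogorov distance (Theorem \ref{delta}). Neither the power of $d$ nor the number of moments depends on $t$. The distance from $T_{t,n}$ to the classical limit $Y_t$ has the same order if the leading form is non-singular. In general it has order $n^{-1/(2t)}$ for fixed $d$, and this exponent is optimal. We do not address the faster $O(n^{-1})$ rates that hold for special statistics or smooth test functions \cite{gs,gz}.

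\subsection{Discussion of the proof and outline of the paper}

A usual argument would multiply a transport distance between $W$ and $Z$ by the Gaussian surface area of the set. The first can have order $d/\sqrt n$ \cite{zhai} and the second order $t$ \cite{ka1}. This route gives $td/\sqrt n$ at best, so (\ref{intro}) needs a different one.

We first treat a Rademacher sum. We choose $d$ of its summands by volume sampling and replace their signs by uniform variables. The result is close to Gaussian in total variation (Lemma \ref{cc}), and this accounts for the term $d/\sqrt n$. The proof uses a random tiling of a zonotope. Such tilings were used for volume sampling in \cite{gbv}, and our formula for the probability of a tile is of the kind found by Koenker and Bassett \cite{kb} for regression quantiles.

This perturbation has length about $d/\sqrt n$, but its size in any one direction is only about $\sqrt{d/n}$. We show that, once its mean effect is removed by deconvolution, it changes the sign of a polynomial with probability $O(t\sqrt{d/n})$, apart from the error already incurred. The idea that a Gaussian polynomial is concentrated around its local average comes from work on pseudorandom generators \cite{ka2,km,ost}. The Gaussian estimate that we need, Lemma \ref{gauss}, appears in essentially the same form and with the same proof in \cite{ptf}. We pass from Rademacher sums to general sums by random swaps with an independent copy, as Zhilova \cite{zh1} does for convex sets, with an added truncation. To our knowledge, the continuity correction and the deconvolution estimates (Lemmas \ref{cc}, \ref{conc} and \ref{deconv}) are new.

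Section \ref{sec2} states the results and Section \ref{sec3} gives examples. The bound for polynomials is proved in Section \ref{sec4} and the bounds for the delta method in Section \ref{sec5}. The lower bound is proved in Appendix \ref{app}.

\medskip
\noindent\emph{Notation.} We write $|\cdot|$ for the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix or tensor, and $\|\cdot\|_{\mathrm{op}}$ for the norm of a linear or multilinear map. The derivative along $v$ is $\partial_v$. The Kolmogorov distance $\dK$ on $\R^m$ is taken over lower orthants, and $\dTV$ is the total variation distance. For polynomials $\bp=(p_1,\ldots,p_m)$, the vector of their signs is $\sgn\bp(x)\in\{-1,0,1\}^m$, and
\[d_{\bp}(X,Y)=\dTV\big(\sgn\bp(X),\sgn\bp(Y)\big).\]
The \emph{total degree} of $\bp$ is $\sum_l\deg p_l$. The vector $G\sim\mathrm N_d(0,I)$ is independent of everything else. Unless stated otherwise, $c$, $C$ and the constants implied by $O(\cdot)$ and $\asymp$ are positive and absolute.

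\section{Main results}\label{sec2}

\subsection{Kolmogorov bounds for the delta method}

Throughout, $X_1,\ldots,X_n$ are independent and centred with finite fourth moments, and $\mathrm{Cov}(W)=I$. Other means and covariances are reduced to this case by an affine change of variables. Put
\[\beta=\frac1n\sum_{i=1}^n\E|X_i|^4,\qquad
\kappa=\bigg\|\frac1n\sum_{i=1}^n\E\big[(|X_i|^2+\E|X_i|^2)X_iX_i^\intercal\big]\bigg\|_{\mathrm{op}}.\]
Jensen's inequality and a comparison with the trace give
\begin{equation}\label{rel}
d^2\leq\beta\leq d\kappa,\qquad \kappa\leq2\beta.
\end{equation}
Typically $\beta$ has order $d^2$ and $\kappa$ has order $d$; see Corollary \ref{cor}.

\begin{theorem}\label{delta}
Let $t\geq1$, and let $f=(f_1,\ldots,f_m):\R^d\to\R^m$ be measurable and of class $C^{2t}$ on the ball $|x|\leq\rho$. Suppose that, for each $l$,
\[\sup_{|u|=1}|\partial_u^tf_l(0)|\geq1,\qquad \sup_{|x|\leq\rho}\|D^kf_l(x)\|_{\mathrm{op}}\leq A\quad\text{for }k\in\{t+1,2t\}.\]
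Then the following hold, with $C$ depending only on $t$, $m$, $A$ and $\rho$.

\noindent(i) We have
\[\dK\big(f(\overline X),f(Z/\sqrt n)\big)\leq C\sqrt{\beta/n}.\]
(ii) If also $D^kf(0)=0$ for $1\leq k<t$, then, with the notation (\ref{TY}),
\[\dK(T_{t,n},Y_t)\leq C\sqrt{\beta/n}+C\big(d^{t+1}/n\big)^{1/(2t)}.\]
(iii) Suppose further that each form $P_l(w)=D^tf_l(0)[w,\ldots,w]/t!$ satisfies $|\nabla P_l(w)|\geq a|w|^{t-1}$ for all $w$, where $a>0$. Then, with $C$ depending also on $a$,
\[\dK(T_{t,n},Y_t)\leq C\sqrt{\beta/n}.\]
\end{theorem}

\begin{remark}
Part (i) assumes nothing about derivatives of order below $t$, so it stays uniform as the mean approaches a critical point of $f$. The hypothesis of (iii) is automatic if $d=1$ or $t=1$. For such smooth $f$ it replaces the rates $n^{-1/(2t+2)}$ and $n^{-1/8}$ of \cite{gs} by $n^{-1/2}$.

The order $d/\sqrt n$ in (i) is attained by a sum of cubes; see Appendix \ref{app}. The power of $n$ in (ii) is optimal for every $t$. Indeed, for Gaussian data and $f(x)=x_1^t+x_2^{t+1}$, the statistic $T_{t,n}$ has the law of $Z_1^t+n^{-1/2}Z_2^{t+1}$. Conditioning on $Z_2$ shows that $|\Pp(T_{t,n}\leq0)-\Pp(Z_1^t\leq0)|$ has order $n^{-1/(2t)}$. We do not claim that the power of $d$ in (ii) is optimal.
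\end{remark}

\subsection{The case of polynomial statistics}

The next theorem is our main result.

\begin{theorem}\label{main}
For every family $\bp$ of real polynomials on $\R^d$ of total degree at most $t$,
\begin{equation}\label{mainbd}
d_{\bp}(W,Z)\leq C\,\frac{\sqrt\beta+t\sqrt\kappa}{\sqrt n}.
\end{equation}
In particular, the right-hand side bounds $\Delta_t$. It also bounds $|\Pp(W\in E)-\Pp(Z\in E)|$ for every set $E$ defined by a Boolean combination of sign conditions on $\bp$.
\end{theorem}

\begin{corollary}\label{cor}
(i) Suppose that $n^{-1}\sum_i\E\ip{u}{X_i}^4\leq K^2$ for all unit vectors $u$, or that $|X_i|\leq K\sqrt d$ for all $i$. Then $\Delta_t\leq CK(d+t\sqrt d)/\sqrt n$.

\noindent(ii) If all coordinates $X_{ij}$ are independent and $\E X_{ij}^4\leq K^2$, then $\Delta_t\leq CK(\sqrt d+t)/\sqrt n$.
\end{corollary}

Indeed, in case (i) we have $\kappa\leq2K^2d$, by the Cauchy--Schwarz inequality or directly, and we use (\ref{rel}). In case (ii) we regard $W$ as the normalised sum of the $nd$ vectors $\sqrt dX_{ij}e_j$, where $e_1,\ldots,e_d$ is the standard basis. For these vectors, again, $\kappa\leq2K^2d$.

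\begin{theorem}\label{exact}
Let $n,d\geq1$ and $t\geq3$.

\noindent(i) If the $X_{ij}$ are independent standardised Bernoulli variables with parameter $\alpha\in(0,1/4]$, then
\[\Delta_t\asymp\min\Big\{1,\frac{\sqrt d+t}{\sqrt{n\alpha}}\Big\}.\]
(ii) Let $\kappa_0\geq8d$. Taking the supremum over i.i.d.\ summands with $\kappa\leq\kappa_0$, we have
\[\sup\Delta_t\asymp\min\Big\{1,(\sqrt d+t)\sqrt{\kappa_0/n}\Big\}.\]
\end{theorem}

\begin{remark}
With $\kappa_0=8d$, part (ii) is the statement in the abstract. The two terms have different sources. The term $d/\sqrt n$ is skewness accumulated over $d$ directions, and a cubic already detects it. The term $t\sqrt{d/n}$ is the mass that a lattice distribution can place on $t$ hyperplanes.
\end{remark}

\section{Examples}\label{sec3}

Polynomials of a given degree form a class that is invariant under affine maps. Theorem \ref{main} therefore applies uniformly over all means, with $\beta$ and $\kappa$ computed from the standardised observations.

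\begin{example}[Products of means and Wald statistics]
Let the observations have mean $\mu$ and covariance $\Sigma$, and let $V\sim\mathrm N_d(\mu,\Sigma/n)$. The product of $k$ coordinates of $\overline X$ is within $C(\sqrt\beta+k\sqrt\kappa)/\sqrt n$ in Kolmogorov distance of the same product for $V$. The bound does not depend on $\mu$, although the limit law changes when coordinates of $\mu$ vanish; compare \cite[Example 3.3]{gs}. For a polynomial $g$ of degree $k$, the acceptance region $\{x:ng(x)^2\leq z\nabla g(x)^\intercal\Sigma\nabla g(x)\}$ of the Wald test has degree at most $2k$. The same bound thus holds for the level and power of the test, including at and near singular points of the hypothesis.
\end{example}

\begin{example}[Multinomial counts and ranks]
Consider $n$ trials with $r$ cells whose probabilities are at least $\pi_*$. The standardised observations lie in a space of dimension $r-1$ and satisfy $|X_i|^2\leq1/\pi_*$. Hence every polynomial of degree $t$ in the counts is within $C(\sqrt r+t)/\sqrt{n\pi_*}$ of its Gaussian counterpart. For the scored rankings of $r$ treatments in \cite[Example 3.5]{gs}, we have $|X_i|^2=d=r-1$. The bound is then $C(r+t\sqrt r)/\sqrt n$, for every score function.
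\end{example}

\begin{example}[Generalised variance]
Let $V_1,\ldots,V_n$ be i.i.d.\ in $\R^k$, and suppose that the standardised version of $V_1V_1^\intercal$ satisfies the hypothesis of Corollary \ref{cor}(i). The statistic $\det(n^{-1}\sum_iV_iV_i^\intercal)$ is a polynomial of degree $k$ in a mean of dimension at most $k^2$. It is therefore within $CKk^2/\sqrt n$ of the determinant of the corresponding Gaussian matrix. Here the growing degree does not affect the order of the bound.
\end{example}

\section{Normal approximation for polynomials of sums}\label{sec4}

In Sections \ref{s41}--\ref{s43} we fix $y_1,\ldots,y_n\in\R^d$ with $\sum_jy_jy_j^\intercal=I$, and put
\[\delta^2=\sum_j|y_j|^4,\qquad b=\max_j|y_j|.\]
Let $\sigma$ be uniform on $\{-1,1\}^n$, and let $U$ be uniform on $[-1,1]^n$. Let $S$ be a random $d$-element subset of $\{1,\ldots,n\}$, chosen with probability $(\det y_S)^2$, where $y_S$ is the matrix with columns $y_j$, $j\in S$. We take $\sigma$, $U$ and $S$ independent. By the Cauchy--Binet formula these probabilities sum to one, and $\Pp(j\notin S)=\det(I-y_jy_j^\intercal)$. Hence $\Pp(j\in S)=|y_j|^2$. Define
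\[W_0=\sum_{j=1}^n\sigma_jy_j,\qquad N=\sum_{j\in S}(U_j-\sigma_j)y_j.\]

\subsection{A multivariate continuity correction}\label{s41}

\begin{lemma}\label{cc}
The relative entropy of $W_0+N$ with respect to $Z$ is at most $7\delta^2/6$. Consequently $\dTV(W_0+N,Z)\leq\delta$.
\end{lemma}

\begin{proof}
Write $Yx=\sum_jx_jy_j$. By a \emph{face} we mean a set
\[F=\{x\in\R^n:\ |x_j|<1\text{ for }j\in S,\ x_j=\sigma_j\text{ for }j\notin S\},\]
where $|S|=d$ and $\det y_S\neq0$. To it we attach $u=\sum_{j\notin S}\sigma_jy_j$ and $\Gamma=\sum_{j\in S}y_jy_j^\intercal$.

Let $\omega_1,\ldots,\omega_n$ be independent, with distribution function $e^s/(2\cosh s)$ and density $1/(2\cosh^2s)$. Given a face $F$, define $\lambda\in\R^d$ by $\ip{\lambda}{y_j}=\omega_j$ for $j\in S$. Call $F$ \emph{selected} if $\sigma_j(\ip{\lambda}{y_j}-\omega_j)>0$ for all $j\notin S$.

Suppose that $x$ lies in a selected face, and that $x'\in[-1,1]^n$ satisfies $Yx'=Yx$. Then
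\[\ip{\omega}{x'-x}=\sum_{j\notin S}(\ip{\lambda}{y_j}-\omega_j)(\sigma_j-x_j')\geq0.\]
Equality forces $x'=x$ outside $S$, and then $x'=x$ because $y_S$ is invertible. So $x$ is the unique minimiser of $\ip{\omega}{\cdot}$ among the points of the cube with image $Yx$. It follows that distinct selected faces have disjoint images under $Y$. Writing $w(F)$ for the probability that $F$ is selected, we obtain
\begin{equation}\label{pack}
\sum_Fw(F)\mathbf 1\{z\in YF\}\leq1,\qquad z\in\R^d.
\end{equation}

Let $\phi$ be the density of $Z$. We change variables from $(\omega_j)_{j\in S}$ to $\lambda$ and use $\cosh s\leq e^{s^2/2}$ to get
\begin{align}
w(F)&=\frac{|\det y_S|}{2^n}\int_{\R^d}\frac{e^{\ip{\lambda}{u}}\,\mathrm d\lambda}{\prod_{j=1}^n\cosh\ip{\lambda}{y_j}\prod_{j\in S}\cosh\ip{\lambda}{y_j}}\nonumber\\
&\geq\frac{|\det y_S|}{2^n}\,\frac{(2\pi)^{d/2}}{\sqrt{\det(I+\Gamma)}}\exp\Big(\frac12u^\intercal(I+\Gamma)^{-1}u\Big)\nonumber\\
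&\geq\frac{|\det y_S|}{2^n\phi(u)}\exp\Big(-\frac12\tr\Gamma-\frac12u^\intercal\Gamma u\Big).\label{wlow}
\end{align}
The last step uses $\det(I+\Gamma)\leq e^{\tr\Gamma}$ and $(I+\Gamma)^{-1}\succeq I-\Gamma$.

On the union of the faces, with $d$-dimensional Lebesgue measure, let $P$ have density $2^{-n}(\det y_S)^2$ and let $Q$ have density $w(F)|\det y_S|\phi(Yx)$. The image of $P$ under $Y$ is the law of $V=W_0+N$. By (\ref{pack}), the image of $Q$ has density at most $\phi$. By the log-sum inequality and (\ref{wlow}), the relative entropy is therefore at most
\[\int\log\frac{\mathrm dP}{\mathrm dQ}\,\mathrm dP\leq\frac12\E\big[|V|^2-|u|^2+\tr\Gamma+u^\intercal\Gamma u\big].\]
Given $S$, the mean of $|V|^2-|u|^2$ is $\tr\Gamma/3$, and that of $u^\intercal\Gamma u$ is $\tr(\Gamma(I-\Gamma))\leq\tr\Gamma$. Since $\E\tr\Gamma=\delta^2$, the first claim follows. The second is Pinsker's inequality.
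\end{proof}

\subsection{The effect of the correction on a polynomial}\label{s42}

Put $\tau=100b$, and let $\mathcal P$ be the space of polynomials on $\R^d$ of degree at most $t$. For $q\in\mathcal P$ and $x\in\R^d$, define
\[[q]_x^2=\sum_{k\geq1}\tau^{2k}|D^kq(x)|^2,\qquad\|q\|_x^2=q(x)^2+[q]_x^2,\]
and for $q\neq0$ let $r(q,x)=[q]_x/\|q\|_x\in[0,1]$. This ratio is small when $q$ has small relative variation near $x$. The norm $\|\cdot\|_x$ is a Hilbert norm. Since $\sum_jy_jy_j^\intercal=I$, we have
\begin{equation}\label{grad}
\sum_{j=1}^n\|\partial_{y_j}q\|_x^2=\frac{[q]_x^2}{\tau^2},\qquad\text{and also}\qquad\|\partial_vq\|_x\leq\frac{|v|}{\tau}[q]_x .
\end{equation}

We begin with the Gaussian estimate (compare \cite{km,ptf}).

\begin{lemma}\label{gauss}
Let $q\neq0$ be a polynomial of degree at most $k$, where $k\geq1$.

\noindent(i) If $\psi\geq0$ is a measurable function of $|Z|^2+|G|^2$, then
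\[\Pp\big(|q(Z)|<\psi\,|\ip{\nabla q(Z)}{G}|\big)\leq Ck\,\E\psi.\]
(ii) We have $\E\,r(q,Z)^2\leq Ck\tau$.
\end{lemma}

\begin{proof}
(i) Let $\theta$ be uniform on $[0,2\pi]$. We claim that every trigonometric polynomial $P$ of degree at most $k$ satisfies
\begin{equation}\label{trig}
\Pp(|P'(\theta)|>\lambda|P(\theta)|)\leq Ck/\lambda,\qquad\lambda>0.
\end{equation}
We may assume that $P\neq0$. Put $w=e^{i\theta}$, and let $z_j$ be the roots, at most $2k$ in number, of $w^kP$ as a polynomial in $w$. Logarithmic differentiation gives $|P'/P|\leq2k+|H_1(w)|+|H_2(w)|$, where
\[H_1(w)=\sum_{|z_j|\geq1}\frac{z_j+w}{z_j-w},\qquad H_2(w)=\sum_{|z_j|<1}\frac{1+\bar z_jw}{1-\bar z_jw}.\]
Each $H\in\{H_1,H_2\}$ is analytic in the unit disc, with $\mathrm{Re}\,H\geq0$ and $0\leq H(0)\leq2k$. The bounded harmonic function $\mathrm{Re}(H/(H+\lambda))$ is non-negative, and is at least $1/2$ where $|H|\geq\lambda$. Its mean value property gives $\Pp(|H(w)|\geq\lambda)\leq4k/\lambda$. This proves (\ref{trig}), which is trivial for $\lambda\leq4k$.

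Now apply (\ref{trig}), given $(Z,G)$, to $P(\theta)=q(Z\cos\theta+G\sin\theta)$. Rotating the pair $(Z,G)$ preserves both its law and $\psi$, so (i) follows.

(ii) The vector-valued polynomial $\Psi=(\tau^jD^jq)_{0\leq j\leq k}$ satisfies $|\Psi(x)|=\|q\|_x$ and $\tau|D\Psi(x)|=[q]_x$. Let $g$ be an independent standard Gaussian vector in its target space, and put $p=\ip{\Psi}{g}$. Given $Z$, the variable $\ip{\nabla p(Z)}{G}$ has second moment $|D\Psi(Z)|^2$ and fourth moment at most $9|D\Psi(Z)|^4$. By the Paley--Zygmund inequality, its modulus is at least $|D\Psi(Z)|/2$ with probability at least $1/16$. Also $|p(Z)|\leq3|\Psi(Z)|$ with probability at least $0.99$. Applying (i) given $g$, we find
\[\Pp(r(q,Z)>\lambda)\leq20\,\Pp\Big(|p(Z)|<\frac{6\tau}{\lambda}|\ip{\nabla p(Z)}{G}|\Big)\leq\frac{Ck\tau}{\lambda}.\]
Integrate against $2\lambda\,\mathrm d\lambda$ over $(0,1)$.
\end{proof}

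Let $\mathcal A$ be the commutative algebra of differential operators with constant coefficients, acting on $\mathcal P$. It contains the translations $e^{\partial_v}q=q(\cdot+v)$. The operator norm of an element of $\mathcal A$ with respect to $\|\cdot\|_x$ does not depend on $x$. Define $T_\sigma\in\mathcal A$ by
\[T_\sigma q=\E[q(\cdot+N)\mid\sigma].\]

\begin{lemma}\label{conc}
For all $q\in\mathcal P$ and $x\in\R^d$,
\[\E\big[\|q(\cdot+N)-T_\sigma q\|_x^2\mid\sigma\big]\leq10^{-3}\,[T_\sigma q]_x^2.\]
\end{lemma}

\begin{proof}
Fix $\sigma$ and $x$, and omit the subscript $x$. Give $\Omega=\{1,\ldots,n\}\times[-1,1]$ the product $\nu$ of counting measure and the uniform probability measure. The functions $\varphi_l(j,u)=(y_j)_l$, $1\leq l\leq d$, are orthonormal in $L^2(\nu)$. Extend them to an orthonormal basis $(\varphi_i)_{i\geq1}$.

Let $M(j,u)\in\mathcal A$ be translation by $v=(u-\sigma_j)y_j$. By (\ref{grad}), $\|\partial_v\|_{\mathrm{op}}\leq1/50$. The exponential series then gives
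\begin{equation}\label{Mb}
\|(M(j,u)-1)q\|\leq2.1\,\|\partial_{y_j}q\|,\qquad\|M(j,u)-1\|_{\mathrm{op}}\leq1/40.
\end{equation}
Let $\mathsf M$ be the matrix over $\mathcal A$ with entries $\mathsf M_{il}=\int\varphi_i\varphi_lM\,\mathrm d\nu$, for $i\geq1$ and $l\leq d$. Let $\mathsf A$ consist of its first $d$ rows and $\mathsf B$ of the others. The matrix $\mathsf A$ is symmetric. As an operator on $\mathcal P^d$, the matrix $\mathsf A-I$ is a compression of multiplication by $M-1$ on $L^2(\nu;\mathcal P)$, so it has norm at most $1/40$. Hence $\mathsf A$ is invertible over $\mathcal A$, and
\begin{equation}\label{Ainv}
\|\mathsf A^{-1}\|_{\mathrm{op}}\leq40/39.
\end{equation}

Put $\mathsf H=\mathsf B\mathsf A^{-1}$. By symmetry and commutativity, $(\mathsf H_{il}q)_l=\mathsf A^{-1}(\mathsf B_{il}q)_l$ for each $i$. By orthogonality, we may replace $M$ by $M-1$ in the definition of $\mathsf B$. Bessel's inequality, (\ref{Mb}) and (\ref{grad}) now give
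\begin{equation}\label{Hb}
\sum_{i,l}\|\mathsf H_{il}q\|^2\leq\Big(\frac{40}{39}\Big)^2\sum_{l=1}^d\int\varphi_l^2\,\|(M-1)q\|^2\,\mathrm d\nu\leq5\sum_j|y_j|^2\|\partial_{y_j}q\|^2\leq\frac{[q]^2}{2000}.
\end{equation}

Listed in random order, the points $(j,U_j)$ with $j\in S$ have density $\varphi_{I_0}^2$ on $\Omega^d$. Here $I_0=\{1,\ldots,d\}$, and the functions
\[\varphi_I(\omega_1,\ldots,\omega_d)=(d!)^{-1/2}\det\big(\varphi_i(\omega_k)\big)_{i\in I,\,k\leq d},\qquad|I|=d,\]
form an orthonormal basis of the antisymmetric functions in $L^2(\nu^{\otimes d})$. Consider the antisymmetric $\mathcal P$-valued function $\varphi_{I_0}M(\omega_1)\cdots M(\omega_d)q$. By Andr\'eief's identity, the integral form of the Cauchy--Binet formula, its coefficient on $\varphi_I$ is $\det(\mathsf M_I)q$, where $\mathsf M_I$ has the rows indexed by $I$. Taking $I=I_0$ shows that
\begin{equation}\label{Tdet}
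T_\sigma=\det\mathsf A.
\end{equation}
For $I\neq I_0$, the operator $\det\mathsf M_I$ equals $\pm\det\mathsf A$ times the minor of $\mathsf H$ with rows $I\setminus I_0$ and columns $I_0\setminus I$. Writing $\bar q=T_\sigma q$, we obtain from Parseval's identity
\[\E\big[\|q(\cdot+N)-\bar q\|^2\mid\sigma\big]=\sum_{k=1}^d\ \sum_{|J|=|L|=k}\|\det(\mathsf H_{JL})\bar q\|^2.\]
Expand each minor into its $k!$ terms and apply the Cauchy--Schwarz inequality. This costs a factor $k!$, which is also the number of ways to order the factors of a term. The inner sum is therefore at most
\[\sum_{i_1,l_1,\ldots,i_k,l_k}\|\mathsf H_{i_1l_1}\cdots\mathsf H_{i_kl_k}\bar q\|^2\leq2000^{-k}[\bar q]^2,\]
by $k$ applications of (\ref{Hb}). Summing over $k$ completes the proof.
\end{proof}

We next invert $T_\sigma$ approximately by an operator that does not depend on $\sigma$. Each $T_\sigma$ is the identity plus an operator that lowers degrees. The same is true of $T_\sigma^{-1}$ and of its mean $K=\E\,T_\sigma^{-1}$. All these operators are thus invertible in $\mathcal A$, preserve degrees and fix constants. For $p\in\mathcal P$, put
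\[\tilde p=Kp,\qquad p_\sigma=T_\sigma\tilde p.\]

\begin{lemma}\label{deconv}
Suppose that $\delta\leq1$. Outside an event of probability at most $\delta^2$, determined by $\sigma$,
\begin{equation}\label{good}
|p(x)-p_\sigma(x)|\leq[p_\sigma]_x\qquad\text{for all }p\in\mathcal P\text{ and }x\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
The matrix in (\ref{Tdet}) is $\mathsf A=\sum_ja_j(\sigma_j)y_jy_j^\intercal$, where $a_j(s)=\E\exp((U_j-s)\partial_{y_j})$. Let $\sigma'$ be obtained from $\sigma$ by changing the $j$-th sign. The formula for the determinant of a rank one update gives
\[T_{\sigma'}=T_\sigma(1+E_j),\qquad E_j=\big(a_j(-\sigma_j)-a_j(\sigma_j)\big)\,y_j^\intercal\mathsf A^{-1}y_j.\]
By (\ref{Mb}) and (\ref{Ainv}), $\|E_j\|_{\mathrm{op}}\leq|y_j|^2/10$. Put $R_\sigma=K^{-1}T_\sigma^{-1}$. Then $p=R_\sigma p_\sigma$, $\E R_\sigma=1$ and $R_\sigma=R_{\sigma'}(1+E_j)$.

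Regard $\ell_\sigma(q)=(R_\sigma q)(0)$ as an element of the Hilbert space dual to $(\mathcal P,\|\cdot\|_0)$. Its mean $\ell$ is evaluation at $0$, which has norm one. Also $\|\ell_\sigma-\ell_{\sigma'}\|\leq\|\ell_{\sigma'}\|\,|y_j|^2/10$. The Poincar\'e inequality on $\{-1,1\}^n$ yields
\[\E\|\ell_\sigma-\ell\|^2\leq\frac{\delta^2}{400}\E\|\ell_\sigma\|^2=\frac{\delta^2}{400}\big(1+\E\|\ell_\sigma-\ell\|^2\big).\]
Hence $\Pp(\|\ell_\sigma-\ell\|>1)\leq\delta^2$. Finally, $\ell_\sigma-\ell$ vanishes on constants, so
\[|p(x)-p_\sigma(x)|=\big|(\ell_\sigma-\ell)\big(p_\sigma(x+\cdot)-p_\sigma(x)\big)\big|\leq\|\ell_\sigma-\ell\|\,[p_\sigma]_x.\qedhere\]
\end{proof}

\subsection{The bound for Rademacher sums}\label{s43}

\begin{proposition}\label{rad}
If $\bp$ has total degree at most $t$, then $d_{\bp}(W_0,Z)\leq C(\delta+tb)$.
\end{proposition}

\begin{proof}
We may assume that $\delta\leq1$ and that no $p_l$ is constant. Let $\tilde\bp=(\tilde p_1,\ldots,\tilde p_m)$. Suppose that $B$ is a random vector such that $(B,\sigma)$ is independent of $(S,U)$ and $\dTV(B+N,Z)\leq\delta$. We shall prove that
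\begin{equation}\label{claim}
\dTV\big(\sgn\bp(B),\sgn\tilde\bp(Z)\big)\leq C(\delta+tb).
\end{equation}
By Lemma \ref{cc}, we may take $B=W_0$. We may also take $B=G$, because $\dTV(G+N,Z)\leq\E|N|/\sqrt{2\pi}$ and $\E|N|^2=4\delta^2/3$. The proposition follows from these two cases by the triangle inequality.

Put
\[r_l=r(p_{l,\sigma},B),\qquad\eta=\sum_lr_l^2,\qquad\tilde\eta=\sum_lr(\tilde p_l,B+N)^2,\]
and condition on $(B,\sigma)$. Suppose that (\ref{good}) holds. If $r_l\leq1/2$, then $p_{l,\sigma}(B)^2\geq\frac34\|p_{l,\sigma}\|_B^2>[p_{l,\sigma}]_B^2$, so $p_l(B)$ has the sign of $p_{l,\sigma}(B)$. By Lemma \ref{conc} with $q=\tilde p_l$ and Chebyshev's inequality, so does $\tilde p_l(B+N)$, except with conditional probability at most $r_l^2$. If $r_l>1/2$, the bound $4r_l^2$ for this probability is trivial. A union bound and Lemma \ref{deconv} give
\begin{equation}\label{signs}
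\Pp\big(\sgn\bp(B)\neq\sgn\tilde\bp(B+N)\big)\leq\delta^2+4\,\E\min\{1,\eta\}.
\end{equation}

It remains to bound $\eta$, which we do by comparing it with $\tilde\eta$. Given $(B,\sigma)$, Lemma \ref{conc} shows that for each $l$, with probability at least $9/10$,
\[\|\tilde p_l(\cdot+N)-p_{l,\sigma}\|_B\leq[p_{l,\sigma}]_B/10.\]
In that case $[\tilde p_l]_{B+N}\geq0.9[p_{l,\sigma}]_B$ and $\|\tilde p_l\|_{B+N}\leq1.1\|p_{l,\sigma}\|_B$, so that $r(\tilde p_l,B+N)\geq r_l/2$. The sum of $r_l^2$ over the remaining indices has conditional mean at most $\eta/10$. By Markov's inequality, $\tilde\eta\geq\eta/8$ with conditional probability at least $4/5$. Using $\dTV(B+N,Z)\leq\delta$ and Lemma \ref{gauss}(ii), we conclude that
\[\E\min\{1,\eta\}\leq10\,\E\min\{1,\tilde\eta\}\leq10\delta+10\sum_l\E\,r(\tilde p_l,Z)^2\leq10\delta+Ct\tau.\]
Together with (\ref{signs}) and one more use of $\dTV(B+N,Z)\leq\delta$, this proves (\ref{claim}).
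\end{proof}

\subsection{Proof of Theorem \ref{main}}

We now put $\xi_i=X_i/\sqrt n$, $\delta^2=\beta/n$ and $\varepsilon^2=\kappa/n$, and we may assume that $\delta\leq1$. Let $(\xi_i')$ be an independent copy of $(\xi_i)$, and set $v_i=(\xi_i-\xi_i')/2$. Then $\sum_i\E v_iv_i^\intercal=I/2$. By convexity, $\sum_i\E|v_i|^4\leq\delta^2$ and, for every unit vector $u$,
\begin{equation}\label{vb}
\sum_i\E|v_i|^2\ip{u}{v_i}^2\leq\frac14\sum_i\E\big[(|\xi_i|^2+|\xi_i'|^2)(\ip{u}{\xi_i}^2+\ip{u}{\xi_i'}^2)\big]\leq\frac{\varepsilon^2}2.
\end{equation}
Define
\[y_i=v_i\mathbf 1\{|v_i|\leq2\varepsilon\},\quad z_i=\xi_i-y_i,\quad B=\sum_iz_i,\quad\Gamma=\sum_iy_iy_i^\intercal,\quad\Gamma_0=\E\Gamma.\]
Let $\sigma_i$ be independent uniform signs. The vector $z_i+\sigma_iy_i$ equals $\xi_i'$ if $\sigma_i=-1$ and $|v_i|\leq2\varepsilon$, and equals $\xi_i$ otherwise. It has the law of $\xi_i$, since $(\xi_i,\xi_i')$ is exchangeable. So $W$ has the law of $B+\sum_i\sigma_iy_i$. It also follows that the independent vectors $z_i$ are centred, that $\sum_i\E|z_i|^4\leq\delta^2$, and that $\Lambda:=\mathrm{Cov}(B)=I-\Gamma_0$.

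By (\ref{vb}), $\Gamma_0\succeq3I/8$. By independence, $\E|\Gamma-\Gamma_0|^2\leq\delta^2$. Outside an event of probability at most $8\delta$, we therefore have $|\Gamma-\Gamma_0|\leq1/8$ and $\Gamma\succeq I/4$. In that case we apply Proposition \ref{rad}, given $(\xi,\xi')$, to the vectors $\Gamma^{-1/2}y_i$ and the polynomials $x\mapsto p_l(B+\Gamma^{1/2}x)$. These vectors have length at most $2|y_i|\leq4\varepsilon$. In the same case, Pinsker's inequality shows that $\mathrm N_d(0,\Gamma)$ and $\mathrm N_d(0,\Gamma_0)$ are within $C|\Gamma-\Gamma_0|$ in total variation. Averaging over $(\xi,\xi')$ gives
\begin{equation}\label{half}
d_{\bp}\big(W,B+\Gamma_0^{1/2}G\big)\leq C(\delta+t\varepsilon).
\end{equation}

It remains to show that
\begin{equation}\label{smooth}
\dTV\big(B+\Gamma_0^{1/2}G,Z\big)\leq C\delta.
\end{equation}
Let $h$ be the indicator of a Borel set. For $0\leq s\leq1$, put $g_s(x)=\E h(\sqrt sx+(I-s\Lambda)^{1/2}G)$. Then $\E g_0(B)=\E h(Z)$ and $\E g_1(B)=\E h(B+\Gamma_0^{1/2}G)$, and
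\begin{equation}\label{interp}
\frac{\mathrm d}{\mathrm ds}\E g_s(B)=\frac1{2s}\E\big[\ip{B}{\nabla g_s(B)}-\ip{\Lambda}{D^2g_s(B)}\big].
\end{equation}
We have $I-s\Lambda\succeq3I/8$. Differentiating the Gaussian density and using Bessel's inequality for Hermite polynomials gives the Hilbert--Schmidt bound $|D^kg_s|\leq\sqrt{k!}\,(8s/3)^{k/2}$. We expand the contribution of each $z_i$ to (\ref{interp}) about $B-z_i$, as in \cite[Section 4.2]{gs}. The terms of first and second order cancel. In the third order term we replace $B-z_i$ by $B$. The expectation on the right of (\ref{interp}) then becomes
\[\frac12\Big\langle\sum_i\E z_i^{\otimes3},\,\E D^3g_s(B)\Big\rangle+O\Big(s^2\sum_i\E|z_i|^4\Big).\]
For any tensor $T$ of order three, the Cauchy--Schwarz inequality and $\Lambda\preceq I$ give
\[\Big|\sum_i\E\ip{T}{z_i^{\otimes3}}\Big|\leq\Big(\sum_i\E|T[z_i,\cdot,\cdot]|^2\Big)^{1/2}\Big(\sum_i\E|z_i|^4\Big)^{1/2}\leq|T|\,\delta.\]
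The derivative (\ref{interp}) is therefore $O(\delta+\delta^2)$, uniformly in $s$. This proves (\ref{smooth}), and (\ref{mainbd}) follows from (\ref{half}). \qed

\section{Proof of Theorem \ref{delta}}\label{sec5}

In this section, constants may depend on $t$, $m$, $A$ and $\rho$. We decrease $\rho$ so that $A\rho\leq1/2$. Let $\mathcal B=\{w:|w|\leq\rho\sqrt n\}$ and $F(w)=n^{t/2}(f(w/\sqrt n)-f(0))$. Each of $W$ and $Z$ lies outside $\mathcal B$ with probability at most $d/(\rho^2n)\leq C\sqrt{\beta/n}$.

We first record an anti-concentration bound. Suppose that $g\in C^t(\mathcal B)$ satisfies $|\partial_u^tg|\geq1/2$ on $\mathcal B$ for some unit vector $u$. Then, for $\eta>0$ and $1\leq k\leq2t$,
\begin{equation}\label{anti}
\Pp\big(Z\in\mathcal B,\ |g(Z)|\leq\eta|Z|^k\big)\leq C\eta^{1/t}d^{k/(2t)}.
\end{equation}
To see this, write $Z=Z'+su$ with $Z'\perp u$, and condition on $Z'$. By the classical sublevel set estimate, a function whose $t$-th derivative has modulus at least $1/2$ on an interval takes values in $[-\lambda,\lambda]$ on a set of length at most $C\lambda^{1/t}$. So the values $s\in[j,j+1]$ for which the event occurs have total length at most $C\eta^{1/t}(|Z'|+|j|+1)^{k/t}$. Summing over $j\in\mathbb Z$ against the Gaussian density and averaging over $Z'$ proves (\ref{anti}).

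\medskip
\noindent\emph{Proof of (i).} Let $Q_l$ be the Taylor polynomial of $F_l$ at $0$ of degree $2t-1$. On $\mathcal B$ we have $|F_l-Q_l|\leq R$, where $R(w)=An^{-t/2}|w|^{2t}$ is itself a polynomial. Fix $z\in\R^m$. Within $\mathcal B$,
\[\bigcap_l\{Q_l+R\leq z_l\}\subset\bigcap_l\{F_l\leq z_l\}\subset\bigcap_l\{Q_l-R\leq z_l\}.\]
The two outer sets are defined by polynomials of total degree at most $2tm$. By Theorem \ref{main} and (\ref{rel}), the probabilities of either set under $W$ and $Z$ differ by at most $C\sqrt{\beta/n}$. Within $\mathcal B$, the two sets differ only where $|F_l-z_l|\leq2R$ for some $l$.

Choose a unit vector $u$ with $|\partial_u^tf_l(0)|\geq1$. Then $|\partial_u^tF_l|\geq1-A\rho\geq1/2$ on $\mathcal B$. Apply (\ref{anti}) with $g=F_l-z_l$, $k=2t$ and $\eta=2An^{-t/2}$. It bounds the Gaussian measure of the difference within $\mathcal B$ by $Cd/\sqrt n\leq C\sqrt{\beta/n}$. \qed

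\medskip
\noindent\emph{Proof of (ii).} Now $|F_l(w)-P_l(w)|\leq An^{-1/2}|w|^{t+1}$ on $\mathcal B$. In view of (i), it is enough to bound the probabilities of the events
\[\mathcal E_l=\big\{Z\in\mathcal B,\ |P_l(Z)-z_l|\leq An^{-1/2}|Z|^{t+1}\big\}.\]
Since $\partial_u^tP_l=\partial_u^tf_l(0)$, inequality (\ref{anti}) with $k=t+1$ gives $\Pp(\mathcal E_l)\leq C(d^{t+1}/n)^{1/(2t)}$. \qed

\medskip
\noindent\emph{Proof of (iii).} Put $\psi=A(|Z|^2+|G|^2)/(a\sqrt n)$, where we may assume that $A>0$. On $\mathcal E_l$ we have $|P_l(Z)-z_l|\leq\psi|\nabla P_l(Z)|$. Given $Z\neq0$, we have $|\ip{\nabla P_l(Z)}{G}|>|\nabla P_l(Z)|$ with probability at least $0.3$. Lemma \ref{gauss}(i) with $q=P_l-z_l$ therefore gives $\Pp(\mathcal E_l)\leq C\E\psi\leq Cd/(a\sqrt n)$. \qed

\appendix
\section{Proof of Theorem \ref{exact}}\label{app}

(i) The upper bound is Corollary \ref{cor}(ii), since $\E X_{11}^4\leq4/(3\alpha)$. For the lower bound, put $\theta=(n\alpha)^{-1/2}$.

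The coordinate $W_1$ lives on a lattice of span at least $\theta$, and $\Pp(|W_1|\leq2)\geq3/4$. Its $t$ heaviest atoms in $[-2,2]$, or all of them if there are fewer, thus carry mass at least $c\min\{1,t\theta\}$. Let $p$ be a non-zero polynomial in $x_1$ of degree at most $t$ that vanishes at these atoms. Since $p(Z)$ has no atoms,
\[\Delta_t\geq c\min\{1,t\theta\}.\]
It remains to show that $\Delta_3\geq c\min\{1,\theta\sqrt d\}$ when $\theta\leq1$.

In that case $W_1$ is a sum of independent centred terms bounded by $\theta$, and $\mu:=\E W_1^3$ lies in $[\theta/2,\theta]$. For $|u|\leq1$, the function $g(x)=e^{iux^3}-1-iux^3$ satisfies $|g'''(x)|\leq Cu^2(1+x^6)$. Replace the terms of $W_1$ by Gaussian ones, one at a time. All the intermediate sums have bounded sixth moments, so $|\E g(W_1)-\E g(Z_1)|\leq Cu^2\theta$. The function $\chi(u)=\E e^{iuZ_1^3}$ is real and equals $1+O(u^2)$. Hence, for $|u|\leq c$,
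\[\E e^{iuW_1^3}=\chi(u)+iu\mu+O(u^2\mu)=\chi(u)\exp\big(iu\mu+O(u^2\mu)\big).\]
Take $k=\min\{d,\lfloor\theta^{-2}\rfloor\}$ and $p(x)=k^{-1/2}\sum_{j\leq k}x_j^3$. The number $a=\mu\sqrt k$ satisfies $c\min\{1,\theta\sqrt d\}\leq a\leq1$. The coordinates of $W$ are independent, so
\[\E e^{isp(W)}=\chi(s/\sqrt k)^k\exp\big(isa+O(s^2a)\big),\qquad|s|\leq c.\]
For a small absolute constant $s_0$, it follows that $\E\sin(sp(W))\geq csa$ for $0\leq s\leq s_0$. By symmetry, $\E\sin(sp(Z))=0$.

Fix a smooth function $\zeta\geq0$, not identically zero, with compact support in $(0,s_0)$. Then $h(x)=\int\zeta(s)\sin(sx)\,\mathrm ds$ is a Schwartz function, and
\[ca\leq\E h(p(W))-\E h(p(Z))\leq\|h'\|_{L^1}\,\dK(p(W),p(Z)).\]
This proves (i).

(ii) The upper bound follows from Theorem \ref{main} and $\beta\leq d\kappa$. For the lower bound, use (i) with $\alpha=2/\kappa_0$. This law has $\kappa=\E X_{11}^4+2d-1\leq\frac23\kappa_0+\frac14\kappa_0\leq\kappa_0$. \qed

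\end{document}
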